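\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dt}{\tilde\Delta}

\title[Coarse classification of asymptotic $\ell_p$ spaces]{On the coarse classification of asymptotic $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B80; Secondary 46B03, 46B06, 46B08}

\begin{document}

\begin{abstract}
Let $1<p<\infty$. We prove a converse to Ribe's theorem for the superreflexive spaces with the approximation property that embed into an $\ell_p$-sum, or a $p$-convexified Tsirelson sum, of finite-dimensional spaces. Two such spaces are coarsely equivalent if and only if they have isomorphic ultrapowers. If they embed into sums of the same kind, they are then linearly isomorphic. In particular, uniformly homeomorphic subspaces of $\ell_p$ with the approximation property are isomorphic. We also show that this classification does not extend to all superreflexive asymptotic $\ell_p$ spaces with unconditional bases.
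\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Let $1<p<\infty$. A finite-dimensional decomposition (FDD) $(E_i)$ of a real Banach space is \emph{asymptotic $\ell_p$} \cite{MT} if, for some $C$ and all $n$, every normalized block sequence of $(E_i)_{i\ge n}$ of length $n$ is $C$-equivalent to the unit vector basis of $\ell_p^n$. Odell, Schlumprecht and Zs\'ak \cite{OSZ} showed that the subspaces of reflexive spaces with such an FDD are exactly the separable reflexive spaces whose asymptotic structure, in the sense of \cite{MMT}, is that of $\ell_p$. A Banach space $X$ also has a local structure, which is recorded by its ultrapowers $X_\cU$. These two structures supply the main invariants of nonlinear Banach space theory. We study to what extent they are \emph{complete} invariants.

Banach spaces $X$ and $Y$ are \emph{coarsely equivalent} if there are maps $F\colon X\to Y$, $G\colon Y\to X$ and $K<\infty$ so that
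\[
\|F(x)-F(x')\|\le K\|x-x'\|+K,\qquad \|GF(x)-x\|\le K\qquad(x,x'\in X),
\]
and likewise with $F$ and $G$ interchanged. Uniformly homeomorphic spaces are coarsely equivalent. The ultrapower form \cite{HM} of Ribe's theorem \cite{R1} says that coarsely equivalent spaces have Lipschitz isomorphic ultrapowers: the maps $x\mapsto F(nx)/n$ induce a bi-Lipschitz bijection $X_\cU\to Y_\cU$ for each free ultrafilter $\cU$ on $\N$.

We consider a class $\cT_p$ of asymptotic $\ell_p$ spaces. It is closed under finite direct sums, and it contains every space with the approximation property (AP) which embeds into an $\ell_p$-sum or a $T^{(p)}$-sum of finite-dimensional spaces. Here $T^{(p)}$ is the $p$-convexified Tsirelson space. We prove (Theorem~\ref{T:4.3}) that two superreflexive members of $\cT_p$ are coarsely equivalent if and only if they have isomorphic ultrapowers. If they embed into sums of the same kind, then they are even isomorphic (Theorem~\ref{T:3.1}). Thus (Corollary~\ref{C:3.2}) the uniform, coarse and linear classifications coincide for the subspaces of quotients of $\ell_p$ with the AP, and for the superreflexive $\ell_p$-sums of finite-dimensional spaces. In the other direction (Corollary~\ref{C:5.2}), there are two superreflexive asymptotic $\ell_p$ spaces with unconditional bases which have isomorphic ultrapowers but are not coarsely equivalent.

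Johnson, Lindenstrauss and Schechtman \cite{JLS} proved that $\ell_p$ is determined by its uniform structure, and that $T^{(p)}$ is uniformly homeomorphic to $T^{(p)}\oplus\ell_p$. See \cite{Su} for a recent twisted version of the latter result. The work closest to ours is Kalton's. In \cite{K2} he showed that certain other $\ell_p$-sums have a unique uniform structure. In \cite{K1} he found an $\ell_p$-sum which is uniformly homeomorphic to a $T^{(p)}$-sum and, for $p\ne2$, two non-isomorphic uniformly homeomorphic subspaces of $\ell_p$. The last example shows that the AP cannot be omitted from Corollary~\ref{C:3.2}. Unlike the constructions just quoted, Theorem~\ref{T:4.3} produces only coarse equivalences. We do not know whether they can always be replaced by uniform homeomorphisms. Nor do we know whether superreflexivity is needed.

We do not assume that our spaces are isomorphic to their squares, so Pe\l czy\'nski's decomposition method is not available. It is replaced by a homotopy of involutions on a space $L(Z)$ of vector-valued sequences. This space is described in Section~\ref{S:2}, and the homotopy is constructed in Section~\ref{S:3}. Section~\ref{S:4} gives the coarse classification, and Section~\ref{S:5} the counterexample.

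We begin with the definitions. We write WOT for the weak operator topology. For operators between separable reflexive spaces, closed balls are WOT-compact and WOT-metrizable.

\begin{defin}
A space $V$ with a normalized $1$-unconditional basis $(t_i)$ is of \emph{Tsirelson type $p$} if there is a $C$ with the following two properties.
\begin{enumerate}
\item[(BS)] Normalized block sequences $(x_n)$ and $(y_n)$ of $(t_i)$ are $C$-equivalent whenever there are intervals $I_1<I_2<\dots$ with $\supp x_n\cup\supp y_n\subset I_n$.
\item[(SA)] For every $N$ there is a $k$ so that all disjointly supported $x_1,\dots,x_N\in[t_i]_{i\ge k}$ satisfy
$C^{-1}\sum\|x_j\|^p\le\|\sum x_j\|^p\le C\sum\|x_j\|^p$.
\end{enumerate}
For such $V$, let $\cT(V)$ be the class of spaces with the AP which embed into $(\oplus E_i)_V$ for some finite-dimensional spaces $E_i$. The class $\cT_p$ consists of the finite direct sums of members of the classes $\cT(V)$, where $V$ may vary from one summand to another.
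\end{defin}

Property (BS) is block stability, and (SA) says that $V$ is strongly asymptotic $\ell_p$ \cite{DFKO}. Both hold for $\ell_p$ and for $T^{(p)}$ (see \cite{CS}). By (SA), $V$ contains neither $c_0$ nor $\ell_1$, so the members of $\cT_p$ are separable and reflexive.

\begin{defin}
An operator $S\colon W\to W$ \emph{factors through $X$ at infinity} if there are bounded sequences of operators $u_n\colon W\to X$ and $v_n\colon X\to W$ with $u_n\to0$ and $v_nu_n\to S$ in the WOT.

We call $X$ and $Y$ \emph{equivalent at infinity} if there are operators $T\colon X\to Y$ and $T'\colon Y\to X$ so that each of $I_X-T'T$ and $I_Y-TT'$ factors at infinity both through $X$ and through $Y$.
\end{defin}

We will use three known facts.
\begin{enumerate}
\item[(F1)] \cite{BJLPS} Let $X$ be superreflexive, $\dim E<\infty$ and $\eta>0$. There is a $c>0$ so that every Lipschitz map $f$ from a ball of radius $r$ in $X$ into $E$ is, on some smaller ball of radius $r_1\ge cr$, within $\eta r_1\operatorname{Lip}(f)$ of an affine map.
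\item[(F2)] (Local duality of ultrapowers, see \cite{H}.) Let $\Lambda\colon Y_\cU\to E$ be an operator, $\dim E<\infty$, and let $H\subset Y_\cU$ be finite-dimensional. There are operators $\Lambda^i\colon Y\to E$ with $\|\Lambda^i\|\le2\|\Lambda\|$ and $\Lambda h=\lim_\cU\Lambda^ih_i$ for all $h=(h_i)\in H$.
\item[(F3)] (Grothendieck, see \cite{LT}.) On a separable reflexive space with the AP there are finite rank contractions converging strongly to the identity. Passing to convex combinations, we can make their adjoints converge strongly too.
\end{enumerate}

\begin{prop}\label{P:1.1}
Let $X$ and $Y$ be separable reflexive spaces with the AP, and let $F\colon X_\cU\to Y_\cU$ be a bi-Lipschitz bijection. Assume that $F$ is linear, or that $X$ and $Y$ are superreflexive. Then $X$ and $Y$ are equivalent at infinity.
\end{prop}

\begin{proof}
We will construct bounded sequences of operators $A_n,\Lambda_n\colon X\to Y$ and $B_n,\Lambda'_n\colon Y\to X$ so that
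\begin{equation}\label{E:1.1}
\begin{gathered}
\Lambda'_nA_n\to I_X\quad\text{and}\quad\Lambda_nB_n\to I_Y\quad\text{strongly},\\
A_n-\Lambda_n\to0\quad\text{and}\quad B_n-\Lambda'_n\to0\quad\text{in the WOT}.
\end{gathered}
\end{equation}
This suffices. Indeed, along a subsequence $A_n,\Lambda_n\to T$ and $B_n,\Lambda_n'\to T'$ in the WOT. Then $\Lambda_n'(A_n-T)\to I-T'T$ in the WOT, so $I-T'T$ factors through $Y$ at infinity. Next put $u=B_m(A_n-T)$ and $v=\Lambda'_n\Lambda_m$. If first $m\to\infty$ and then $n\to\infty$, we get $u\to0$ and $vu\to I-T'T$ in the WOT. So $I-T'T$ also factors through $X$ at infinity. The argument for $I-TT'$ is symmetric.

Let $G=F^{-1}$, and let $K\ge1$ be a Lipschitz constant for $F$ and $G$. Take $(\rho_n)$ on $X$ and $(\sigma_n)$ on $Y$ as in (F3), and fix $n$. Put $E=\rho_n(X)$ and $H=\sigma_n(Y)$. Define $P\colon X_\cU\to E$ by $P((x_i))=\lim_\cU\rho_nx_i$, and $Q\colon Y_\cU\to H$ in the same way. We claim that there are operators $\Lambda\colon X_\cU\to H$, $\Lambda'\colon Y_\cU\to E$, $A\colon E\to Y_\cU$ and $B\colon H\to X_\cU$, of norm at most $2K$, with
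\begin{equation}\label{E:1.2}
\|\Lambda'A-P|_E\|,\quad\|QA-\Lambda|_E\|,\quad\|\Lambda B-Q|_H\|,\quad\|PB-\Lambda'|_H\|<1/n.
\end{equation}
If $F$ is linear, take $QF$, $PG$, $F|_E$ and $G|_H$.

In the superreflexive case let $0<\eta<1$. By (F1), $PG$ is nearly affine on some ball, of radius $r$, say. The image of this ball under $G$ contains a ball of radius $r/K$, inside which we apply (F1) to $QF$. The radius obtained is at least a fixed multiple of $r$, so the accuracy of the first approximation can be chosen to suit the second. After translating and dilating, we may therefore assume that $F(0)=0$ and that there are linear maps $\Lambda,\Lambda'$ with
\[
\|QF(x)-\Lambda x\|\le\eta,\qquad\|Px-\Lambda'F(x)\|\le\eta\qquad(\|x\|\le1).
\]
Their norms are at most $2K$. Fix, independently of $\eta$, a solid parallelepiped in $B_E$. Let $A$ be the mean over it of the derivative of $F|_E$, which exists almost everywhere since $Y_\cU$ is reflexive. Integration parallel to the edges shows that a Lipschitz map bounded by $\eta$ has mean derivative $O(\eta)$. This gives the first two estimates in \eqref{E:1.2} if $\eta$ is small. The other two are obtained by averaging the derivative of $G$ over a parallelepiped in $K^{-1}B_H$.

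Represent $A$ by operators $A^i\colon E\to Y$ of norm at most $3K$, and apply (F2) to $\Lambda'$ and $A(E)+H$. For a suitable index $i$,
\[
\|\Lambda'^iA^i-\rho_n|_E\|,\quad\|\sigma_nA^i-\Lambda|_E\|,\quad\|(\Lambda'^i-\Lambda')|_H\|<1/n.
\]
Put $A_n=A^i\rho_n$ and $\Lambda_n'=\Lambda'^i$, and define $B_n$ and $\Lambda_n$ symmetrically. Then $\|\Lambda_n'A_n-\rho_n^2\|<1/n$ and $\|\sigma_nA_n-\Lambda_n\rho_n\|<2/n$. These inequalities and their symmetric versions imply \eqref{E:1.1}.
\end{proof}

\section{The space $L(Z)$}\label{S:2}

Fix $X,Y\in\cT_p$ which are equivalent at infinity, by means of $T$ and $T'$. Write $Z=X\oplus Y=Z^1\oplus\dots\oplus Z^r$, where $Z^l\in\cT(V^l)$, $X$ is the sum of some of the $Z^l$, and $Y$ is the sum of the others. After renorming, $Z^l$ is a subspace of a $V^l$-sum of finite-dimensional spaces, and $Z$ is a subspace of the $\ell_p$-sum $\tilde Z$ of these $r$ spaces. Let $P_i$ be the projection of $\tilde Z$ which keeps the first $i$ coordinates in each of them.

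Let $Q_X$ and $Q_Y$ be the projections of $Z$ onto $X$ and $Y$. Define $\gamma=Q_X-Q_Y$ and
\[
S(x,y)=(x-T'Tx,\;y-TT'y),\qquad D(x,y)=\big((2I-T'T)T'y,\;Tx\big).
\]
Then
\begin{equation}\label{E:2.1}
\gamma^2=1,\quad\gamma D=-D\gamma,\quad S\gamma=\gamma S,\quad SD=DS,\quad D^2=1-S^2.
\end{equation}
By hypothesis, for either choice of sign there are bounded sequences of operators on $Z$ with
\begin{equation}\label{E:2.2}
u_i\to0\text{ and }v_iu_i\to S\text{ in the WOT},\qquad\gamma u_i=\pm u_i\gamma,\quad\gamma v_i=\pm v_i\gamma.
\end{equation}

\begin{defin}
A finite rank operator $\rho$ on $Z$ is a \emph{$(k,k',\eta)$-cutoff} if it leaves each $Z^l$ invariant, its commutators with $D$ and $S$ have norm at most $\eta$, and $\|\rho-\Pi|_Z\|\le\eta$ for some convex combination $\Pi$ of the $P_i$, $k<i\le k'$.
\end{defin}

The first lemma is the usual construction of quasicentral approximate units (cf.~\cite{Ar}).

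\begin{lem}\label{L:2.1}
Given $k$, $\eta>0$ and a finite set $\mathcal F$ of finite rank operators on $Z$, there are $k'$ and a $(k,k',\eta)$-cutoff $\rho$ with $\rho a=a\rho=a$ for all $a\in\mathcal F$.
\end{lem}

\begin{proof}
Choose finite rank projections $\pi,\pi'$ with $\pi a=a=a\pi'$ for $a\in\mathcal F$, and finite rank contractions $R_i$ converging strongly to $I$. We can choose all of them to leave each $Z^l$ invariant. The five sequences
\[
(I-R_i)\pi,\quad\pi'(I-R_i),\quad R_iD-DR_i,\quad R_iS-SR_i,\quad R_i-P_i|_Z
\]
consist of compact operators $Z\to\tilde Z$ and are strongly null. The space of these operators embeds isometrically into $C(B_Z\times B_{\tilde Z^*})$, where the balls carry their weak topologies. So the sequences are weakly null, by dominated convergence. By Mazur's theorem, one convex combination with indices $i>k$ makes all five as small in norm as we wish. Let $R$ be that combination of the $R_i$, and put $\rho=I-(I-\pi')(I-R)(I-\pi)$. Then $\|\rho-R\|$ is also as small as we wish, and $\rho$ has the required properties.
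\end{proof}

For $a=(\vp,j,n)\in\{0,1\}\times\N\times\N$, let $m(a)$ be the one of the numbers $j+n+2$, $j+n+3$ which is congruent to $\vp$ modulo $2$. Each value $m$ is taken fewer than $2m$ times. Put $N_n=2^{\lceil4^{p(n+1)}\rceil}$.

\begin{lem}\label{L:2.2}
There are integers $0=k_0<k_1<\dots$, operators $\rho_0=0,\rho_1,\rho_2,\dots$ and $u_a,v_a$ on $Z$, and $C<\infty$, with the following properties.
\begin{enumerate}
\item[a)] For $n\ge1$, $\rho_n$ is a $(k_{n-1},k_n,2^{-n})$-cutoff, and $\rho_n\rho_m=\rho_m\rho_n=\rho_n$ if $n<m$. In each $V^l$ the estimate in \emph{(SA)} holds with $N=N_n$ and $k=k_n$.
\item[b)] If $a=(\vp,j,n)$ and $m=m(a)$, then $\rho_{m-1}u_a=0=v_a\rho_{m-1}$, $\rho_mu_a=u_a$ and $v_a\rho_m=v_a$. Moreover, $\gamma u_a=(-1)^{\vp+j}u_a\gamma$ and $\gamma v_a=(-1)^{\vp+j}v_a\gamma$.
\item[c)] If $m(a)=m$, then $\|v_au_a-\rho_{m-1}S\rho_{m-1}\|\le2^{-m}$, and $v_au_b=0$ for all $b\ne a$ with $m(b)=m$.
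\item[d)] For all $m$ and $z,z_a\in Z$, with sums over $\{a:m(a)=m\}$,
\[
\Big\|\sum u_az_a\Big\|^p\le C\sum\|z_a\|^p\qquad\text{and}\qquad\sum\|v_az\|^p\le C\|z\|^p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\rho_{m-1}$ and $k_{m-1}$ have been chosen, and label the $a$ with $m(a)=m$ by $1,\dots,h$. Starting with $\kappa_{-1}=k_{m-1}$, we use Lemma~\ref{L:2.1} to choose $(\kappa_{i-1},\kappa_i,2^{-m})$-cutoffs $\tau_i$ for $i=0,\dots,2h$. Each is to be a two-sided unit for all the finite rank operators chosen before it. Between the choices of $\tau_{2a-1}$ and $\tau_{2a}$ we put
\[
u_a=(I-\tau_{2a-1})\,u\,\rho_{m-1},\qquad v_a=\rho_{m-1}\,v\,(I-\tau_{2a-1}),
\]
where $(u,v)$ is a term of the sequence in \eqref{E:2.2} with the appropriate sign. Along that sequence $\tau_{2a-1}u\rho_{m-1}\to0$ and $\rho_{m-1}vu\rho_{m-1}\to\rho_{m-1}S\rho_{m-1}$ in norm. So a sufficiently late term gives the estimate in (c). Finally let $\rho_m=\tau_{2h}$, and take $k_m\ge\kappa_{2h}$ large enough for (a).

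For $i\le2a-2$ we have $\tau_iu_a=0=v_a\tau_i$, and for $i\ge2a$ we have $\tau_iu_a=u_a$ and $v_a\tau_i=v_a$. This gives (b) and the rest of (c). It also shows that $\delta_a=\tau_{2a}-\tau_{2a-2}$ satisfies $\delta_au_a=u_a$ and $v_a\delta_a=v_a$. Now $\delta_a$ is within $2^{1-m}$ of a scalar multiplier on $\tilde Z$ with values in $[0,1]$ and support in $(\kappa_{2a-3},\kappa_{2a}]$. These intervals lie beyond $k_{m-1}$ and are disjoint for $a$ of the same parity. Since $h<2m$ and the $u_a,v_a$ are uniformly bounded, (d) follows from (SA).
\end{proof}

By a \emph{family} we mean a bounded Lipschitz function $s\mapsto a_s$, defined for all large real $s$, whose values are operators. We usually suppress $s$, and we write $a\approx b$ if $\|a_s-b_s\|=O(2^{-s})$.

Put $\rho_n^s=\min\{1,(n-s)_+\}\rho_n$, which is $0$ for $n\le s$. We still have $\rho_n^s\rho_m^s=\rho_m^s\rho_n^s=\rho_n^s$ for $n<m$. Hence the commuting operators
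\[
\Delta_n=\rho_n^s-\rho_{n-1}^s,\qquad\Dt_n=\Delta_{n-1}+\Delta_n+\Delta_{n+1}
\]
satisfy $\sum\Delta_n=I$ strongly, $\Dt_n\Delta_n=\Delta_n$, and $\Delta_i\Delta_n=0$ for $|i-n|>1$. Define
\[
\alpha z=(\Delta_nz)_n,\qquad\beta\big((w_n)\big)=\sum_n\Dt_nw_n,\qquad e=\big(\Delta_n\Dt_{n'}\big)_{n,n'}.
\]
The matrix $e$ is an idempotent. Its $(n,n')$ entry vanishes unless $|n-n'|\le2$ and $n,n'>s-1$.

Let $L^l$ be the sequence lattice spanned by $(t_{k_n})_n$ in $V^l$. For a sequence lattice $L$ and a Banach space $W$, we denote by $L(W)$ the space of sequences $(w_n)$ in $W$ with $(\|w_n\|)\in L$.

\begin{lem}\label{L:2.3}
For each $l$, $\alpha\colon Z^l\to L^l(Z^l)$ and $\beta\colon L^l(Z^l)\to Z^l$ are families, with $\beta\alpha=I$ and $\alpha\beta=e$.
\end{lem}

\begin{proof}
For $n>s+3$, the operators $\Delta_n$ and $\Dt_n$ do not depend on $s$. They are within $5\cdot2^{-n}$ of multipliers with values in $[0,1]$ and support in $I_n=(k_{n-3},k_{n+1}]$. Let $n$ run through a residue class modulo $4$. Then the $I_n$ are successive and $k_n\in I_n$. By (BS), $\|\sum z_n\|$ is uniformly equivalent to $\|(\|z_n\|)\|_{L^l}$ whenever the $z_n$ lie in the $l$-th summand of $\tilde Z$ and are supported in $I_n$. This bounds the parts of $\alpha$ and $\beta$ with $n>s+3$. At most four other terms are non-zero, and each term is bounded and Lipschitz in $s$, uniformly in $n$.
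\end{proof}

From now on $L$ is either $\ell_p$ or one of the $L^l$. Both shifts are bounded on $L$, as one sees by applying (BS) to the even and the odd coordinates. Let $M$ be the space of arrays $w=(w_{j,n})_{j,n\ge1}$ in $Z$ with
\[
\|w\|=\Big\|\Big(\big(\textstyle\sum_{j+n=i}\|w_{j,n}\|^p\big)^{1/p}\Big)_i\Big\|_L<\infty.
\]
We regard $L(Z)$ as an additional row $j=0$. Call a matrix of operators on $Z$, indexed by the pairs $(j,n)$, \emph{banded} if its entries are uniformly bounded and vanish beyond a fixed distance from the diagonal. Its norm on $L(Z)\oplus M$ is at most the supremum of the norms of its entries, multiplied by a constant which depends on that distance. We let $\gamma,D,S,Q_X,Q_Y$ act coordinatewise, and $e$ row by row. Let $\omega$ be the operator on $M$ which acts on row $j$ as $(-1)^j\gamma$.

\begin{lem}\label{L:2.4}
There are a family $\varphi$ of diagonal matrices on $L(Z)$, and families $J_\vp\colon M\to L(Z)$ and $R_\vp\colon L(Z)\to M$ for $\vp=0,1$, with the following properties.
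\begin{enumerate}
\item[a)] $e$, $\varphi$ and $\gamma$ commute, and the commutators of $e$ and $\varphi$ with $D$ and $S$ are $\approx0$.
\item[b)] $eJ_\vp=J_\vp=J_\vp e$, $\;eR_\vp=R_\vp=R_\vp e$, $\;\varphi J_\vp=\vp J_\vp$ and $R_\vp\varphi=\vp R_\vp$.
\item[c)] $(-1)^\vp\gamma J_\vp=J_\vp\omega$ and $(-1)^\vp R_\vp\gamma=\omega R_\vp$.
\item[d)] $R_\vp J_\vp\approx Se$ and $R_\vp J_{1-\vp}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the $n$-th diagonal entry of $\varphi$ be the sum of the $\Delta_i$ with $i$ odd and $|i-n|\le2$. The $(n,n')$ entries of $\varphi e$ and of $e\varphi$ both equal $\sum_{i\text{ odd}}\Delta_i\Delta_n\Dt_{n'}$. The rest of (a) holds because each $\rho^s_n$ commutes with $\gamma$ and has commutators of norm at most $2^{-s}$ with $D$ and $S$.

Writing $a=(\vp,j,n)$, define
\[
(J^0_\vp w)_m=\sum_{(j,n):\,m(a)=m}u_aw_{j,n},\qquad(R^0_\vp w)_{j,n}=v_aw_{m(a)}.
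\]
These operators are bounded, by Lemma~\ref{L:2.2}(d) and the boundedness of the shifts. Put $J_\vp=J_\vp^0e$ and $R_\vp=eR^0_\vp e$. Only those $a$ with $n>s-1$ contribute, and for them $m(a)>s+2$. For such $a$, Lemma~\ref{L:2.2}(b) shows that $\Delta_iu_a=u_a$ and $v_a\Delta_i=v_a$ if $i=m(a)$, while both products vanish otherwise. Since $m(a)\equiv\vp\pmod 2$, this gives (b). Part (c) also follows from Lemma~\ref{L:2.2}(b).

By (b) we have $R_\vp J_{\vp'}=eR_\vp^0J_{\vp'}^0e$. This vanishes if $\vp\neq\vp'$, by parity. The matrix $R_\vp^0J^0_\vp$ is diagonal with entries $v_au_a$. Since $m=m(a)\ge n+3$, we have $\rho_{m-1}\Delta_n=\Delta_n$ and $\Dt_n\rho_{m-1}=\Dt_n$. Thus Lemma~\ref{L:2.2}(c) gives $R_\vp J_\vp\approx eSe\approx Se$.
\end{proof}

\section{Isomorphism Theorems}\label{S:3}

The aim of this section is the following result.

\begin{thm}\label{T:3.1}
Let $V$ be of Tsirelson type $p$. For $X,Y\in\cT(V)$ the following are equivalent.
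\begin{enumerate}
\item[a)] $X$ and $Y$ are isomorphic.
\item[b)] $X_\cU$ and $Y_\cU$ are isomorphic for some ultrafilter $\cU$.
\item[c)] $X$ and $Y$ are equivalent at infinity.
\end{enumerate}
If $X$ and $Y$ are superreflexive, these conditions are also equivalent to
\begin{enumerate}
\item[d)] $X$ and $Y$ are coarsely equivalent.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:3.2}
Let each of $X$ and $Y$ be either a subspace of a quotient of $\ell_p$ having the AP, or a superreflexive $\ell_p$-sum of finite-dimensional spaces. If $X$ and $Y$ are uniformly homeomorphic, or just coarsely equivalent, then they are isomorphic.
\end{cor}

\begin{proof}
Quotients of $\ell_p$ embed into $\ell_p$-sums of finite-dimensional spaces \cite{JZ}. So $X$ and $Y$ are superreflexive members of $\cT(\ell_p)$.
\end{proof}

\begin{remark}
By \cite{OS2}, a separable reflexive space with the AP belongs to $\cT(\ell_p)$ exactly when each of its normalized weakly null trees has a branch equivalent to the unit vector basis of $\ell_p$.

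For $p>2$, a space uniformly homeomorphic to a subspace (or a quotient) of $\ell_p$ is isomorphic to a subspace (or a quotient) of $\ell_p$ \cite[Theorem 5.8]{GKL}. In this range, then, a subspace or quotient of $\ell_p$ with the AP is determined by its uniform structure among all Banach spaces with the AP.
\end{remark}

The main step combines the Eilenberg swindle with Whitehead's rotation. We keep the notation of Section~\ref{S:2}.

\begin{prop}\label{P:3.3}
There are mutually inverse families $\Omega,\Omega^{-1}$ on $L(Z)$ with $\Omega\,eQ_X\approx eQ_Y\,\Omega$.
\end{prop}

\begin{proof}
We will connect $\gamma e$ to $-\gamma e$ by a path of families whose squares are $\approx e$.

\smallskip\noindent\emph{Step 1: a formal path.}
Let $\mathbb A$ be the real unital algebra with generators $\gamma,D,S$ and relations \eqref{E:2.1}. It is a free $\R[S]$-module with basis $1,\gamma,D,\gamma D$. Thus $S$ is not a zero divisor in $\mathbb A$, or in the algebra of $\mathbb A$-valued trigonometric polynomials in a real variable $\theta$. The matrix
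\[
K=\begin{pmatrix}\gamma D&\gamma S\\-\gamma S&\gamma D\end{pmatrix}
\]
satisfies $K^2=-1$ and anticommutes with $\gamma\oplus(-\gamma)$. So $G=\cos\theta+K\sin\theta$ is invertible, and at $\theta=\pi/2$ conjugation by $G$ or $G^{-1}$ changes the sign of $\gamma\oplus(-\gamma)$. Modulo $S$ we have $G=g\oplus g$, where $g=\cos\theta+\gamma D\sin\theta$.

Consider the following matrices, indexed by $j\ge0$:
\[
H=(1\oplus G^{-1}\oplus G^{-1}\oplus\cdots)(G\oplus G\oplus\cdots),\qquad E=H(\gamma\oplus\omega)H^{-1}.
\]
Here $\omega=(-\gamma)\oplus\gamma\oplus(-\gamma)\oplus\cdots$. They have finitely many non-zero diagonals and finitely many distinct entries. Modulo $S$ we have $H=g\oplus1\oplus1\oplus\cdots$. Separating the index $0$ from the others, we can therefore write
\[
E=\begin{pmatrix}a&Sb\\c&\omega+Sd\end{pmatrix}.
\]
At $\theta=0$ we have $E=\gamma\oplus\omega$, and at $\theta=\pi/2$ we have $E=(-\gamma)\oplus\omega$. So $b$, $c$ and $d$ vanish at both points. Expanding $E^2=1$, and cancelling $S$ in two of the four entries, we get
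\begin{equation}\label{E:3.1}
\begin{aligned}
a^2+Sbc&=1,&\qquad ab+b\omega+Sbd&=0,\\
ca+\omega c+Sdc&=0,&\qquad cb+\omega d+d\omega+Sd^2&=0.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: transfer to $L(Z)$.}
Let $\Theta=\lambda\varphi+\mu I$ with $\lambda,\mu\in\R$. In the entries of $a,b,c,d$ replace $\theta$ by $\Theta$, replace the generators by the operators of the same names, and multiply by $e$. We obtain families of banded matrices, again called $a,b,c,d$, which act between $L(Z)$ and $M$. By Lemma~\ref{L:2.4}(a) they satisfy \eqref{E:3.1}, with $\approx$ in place of equality and $e$ in place of $1$.

Suppose that $J\colon M\to L(Z)$ and $R\colon L(Z)\to M$ are families with $J=eJe$, $R=eRe$ and
\begin{equation}\label{E:3.2}
RJ\approx Se,\qquad aJ\approx J\omega,\quad Ra\approx\omega R,\quad cJ\approx0,\quad Rb\approx0.
\end{equation}
Put $\Xi=a+bR+Jc+JdR$. Then $e\Xi\approx\Xi\approx\Xi e$, and
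\begin{align*}
\Xi^2\approx{}&(a^2+Sbc)+(ab+b\omega+Sbd)R+J(ca+\omega c+Sdc)\\
&+J(cb+\omega d+d\omega+Sd^2)R\approx e.
\end{align*}
Conditions \eqref{E:3.2} hold for $(J,R)=(J_\vp,R_\vp)$ provided that $\lambda\vp+\mu=\vp\pi/2$. Indeed, then $\Theta J_\vp=(\vp\pi/2)J_\vp$ and $R_\vp\Theta=(\vp\pi/2)R_\vp$. So in $aJ_\vp$, $cJ_\vp$, $R_\vp a$ and $R_\vp b$ we may replace $\Theta$ by the number $\vp\pi/2$, and Lemma~\ref{L:2.4} applies.

\smallskip\noindent\emph{Step 3: the homotopy.}
Let $t$ run from $0$ to $1$ three times, with the following data.
\begin{enumerate}
\item[1)] $\Theta=t\pi\varphi/2$ and $(J,R)=(J_0,R_0)$.
\item[2)] $\Theta=\pi\varphi/2$ and $(J,R)=\cos(t\pi/2)\,(J_0,R_0)+\sin(t\pi/2)\,(J_1,R_1)$.
\item[3)] $\Theta=\pi(\varphi+t(I-\varphi))/2$ and $(J,R)=(J_1,R_1)$.
\end{enumerate}
Conditions \eqref{E:3.2} hold throughout. In the second stage the first of them follows from Lemma~\ref{L:2.4}(d), and the others are linear in $(J,R)$. The resulting path of families $\Xi$ is continuous in the norm $\sup_s\|\cdot\|$. Hence $P=(e+\Xi)/2$ is a continuous path from $eQ_X$ to $eQ_Y$ along which $P^2\approx P$.

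If $P$ and $P'$ are sufficiently close points of this path, then $\Omega_0=I+(P'-P)(2P-I)$ is uniformly within $1/2$ of $I$. So its inverse is a family, and $\Omega_0P\approx P'P\approx P'\Omega_0$. A finite product of such families is the required $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3.1}]
Clearly (a) implies (b) and (d). By Proposition~\ref{P:1.1}, (b) implies (c), and so does (d) in the superreflexive case.

\noindent``(c)$\Rightarrow$(a)'' Apply Section~\ref{S:2} with $Z^1=X$, $Z^2=Y$, $V^1=V^2=V$ and $L=L^1=L^2$. By Lemma~\ref{L:2.3}, $\alpha\colon Z\to L(Z)$ and $\beta\colon L(Z)\to Z$ are families. They commute with $Q_X$ and $Q_Y$. Put $f=Q_Y\beta\Omega\alpha|_X$ and $g=Q_X\beta\Omega^{-1}\alpha|_Y$. Then
\[
gf=Q_X\beta\,\Omega^{-1}eQ_Y\Omega\,\alpha|_X\approx Q_X\beta\,eQ_X\,\alpha|_X=I_X,
\]
and similarly $fg\approx I_Y$. So $f_s$ is an isomorphism of $X$ onto $Y$ for large $s$.
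\end{proof}

\section{Coarse equivalence}\label{S:4}

To compare sums of different kinds we need maps which are only approximately additive. For a homogeneous map $f$ between Banach spaces put $\|f\|=\sup_{\|x\|\le1}\|f(x)\|$.

\begin{defin}
Homogeneous maps $f_s\colon X\to Y$, defined for all large $s$, form an \emph{almost linear family} if there is a $C$ so that $\|f_s\|\le C$ and
\begin{align}
\|f_s(x+y)-f_s(x)-f_s(y)\|&\le C2^{-s}(\|x\|+\|y\|)&&(x,y\in X),\label{E:4.1}\\
\|f_s-f_t\|&\le C(t-s+2^{-s})&&(s\le t\le s+1).\label{E:4.2}
\end{align}
\end{defin}

For such a family, with a larger $C$,
\begin{equation}\label{E:4.3}
\|f_s(x)-f_s(y)\|\le C\|x-y\|+C2^{-s}(\|x\|+\|y\|).
\end{equation}
It follows that compositions of almost linear families are almost linear, and that composition respects the relation $\approx$. The next lemma is a version of the gluing method of Ribe \cite{R2} and Kalton \cite{K1}.

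\begin{lem}\label{L:4.1}
Let $f\colon X\to Y$ and $g\colon Y\to X$ be almost linear families with $gf\approx I_X$ and $fg\approx I_Y$. Then $X$ and $Y$ are coarsely equivalent, and $X_\cU$ is isomorphic to $Y_\cU$ for every free ultrafilter $\cU$ on $\N$.
\end{lem}

\begin{proof}
By \eqref{E:4.1} and \eqref{E:4.3}, $(f_n)$ and $(g_n)$ induce mutually inverse bounded linear maps between the ultrapowers.

There are $c>0$ and $s_0\ge1$ so that $\|f_s(x)\|\ge c\|x\|$ and $\|g_s(y)\|\ge c\|y\|$ for $s\ge s_0$. Put $F(x)=0$ if $\|x\|<2^{s_0}$, and otherwise
\[
F(x)=\|x\|\frac{f_{s(x)}(x)}{\|f_{s(x)}(x)\|},\qquad s(x)=\log_2\|x\|.
\]
Define $G$ from $g$ in the same way. If $\|x\|,\|x'\|\ge2^{s_0}$ and $\|x-x'\|\le1$, then $|s(x)-s(x')|=O(1/\|x\|)$. By \eqref{E:4.2} and \eqref{E:4.3}, $f_{s(x)}(x)-f_{s(x')}(x')$ is then bounded, and hence so is $F(x)-F(x')$. Subdividing segments gives $\|F(x)-F(x')\|\le K\|x-x'\|+K$ for all $x,x'$. For $\|x\|\ge2^{s_0}$, $GF(x)$ is the positive multiple of $g_{s(x)}f_{s(x)}(x)=x+O(1)$ which has norm $\|x\|$. So $GF(x)=x+O(1)$. The same arguments apply with $F$ and $G$ interchanged.
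\end{proof}

We next construct approximate Mazur maps. The maximization used below is the entropy argument of Odell and Schlumprecht \cite{OS1}. Generalized Mazur maps on tails of $T^{(p)}$ were used in \cite{JLS}. By the \emph{$s$-tail} of a sequence space we mean the subspace of sequences which vanish for $n\le s-1$.

\begin{lem}\label{L:4.2}
Let $L^l$ be as in Section~\ref{S:2} and let $W$ be a Banach space. For large $s$ there are uniformly bounded homogeneous maps $\Psi_s$, from the $s$-tail of $L^l(W)$ to that of $\ell_p(W)$, and $\Psi'_s$, in the opposite direction, with the following properties.
\begin{enumerate}
\item[a)] $\Psi$ and $\Psi'$ satisfy \eqref{E:4.1}, and they satisfy \eqref{E:4.2} on the $t$-tail.
\item[b)] $\Psi\Psi'\approx I$ and $\Psi'\Psi\approx I$.
\item[c)] Let $B_s$ be matrices of operators on $W$, indexed by the integers $n>s-1$, with uniformly bounded entries and band width. Then $\Psi B\approx B\Psi$.
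\end{enumerate}
\end{lem}

\begin{proof}
Write $|\cdot|$ for the norm of $L^l$, and $\sigma$ for the right shift. Implied constants do not depend on $s$ or on $i$. It suffices to define the maps, and to prove the estimates, for finitely supported sequences. We can then compose with a homogeneous truncation which moves each $w$ by at most $2^{-s}\|w\|$.

\smallskip\noindent\emph{Step 1: an almost additive function.}
Fix an integer $i\ge2$ and let $J=\lceil4^{pi}\rceil$. Consider finitely supported sequences $a\ge0$ with support in $[i-1,\infty)$. By Lemma~\ref{L:2.2}(a), the estimate in (SA) holds for up to $2^J$ disjoint sequences of this kind. For $0\le j\le J$ put
\begin{align*}
\lambda_j(a)&=\min\sum_A|1_Aa|^p,&\lambda&=\frac1J\sum_{j<J}\lambda_j,\\
\mu_j(a)&=\max\sum_A\lambda(1_Aa),&\mu&=\frac1J\sum_{j<J}\mu_j.
\end{align*}
Here the minimum and the maximum are over the partitions of $\supp a$ into at most $2^j$ sets $A$. These functions are monotone, $p$-homogeneous and uniformly equivalent to $|a|^p$.

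For disjoint $a,a'$ we have $\lambda_{j+1}(a+a')\le\lambda_j(a)+\lambda_j(a')$. Hence $\lambda(a+a')\le\lambda(a)+\lambda(a')+|a+a'|^p/J$. By (SA), each $\mu_j$ is then subadditive on disjoint sequences up to $O(|a+a'|^p/J)$. On the other hand $\mu_{j+1}(a+a')\ge\mu_j(a)+\mu_j(a')$. So $\mu$ is additive on disjoint sequences up to $O(|a+a'|^p/J)$.

Next, $|\sigma^ja|$ is uniformly equivalent to $|a|$ for $0\le j\le J$. To see this, split $a$ according to residue classes modulo $J+1$, apply (BS) to each class, and add up using (SA). Put $\Phi_i(a)=J^{-1}\sum_{j<J}\mu(\sigma^ja)$. For $i\le s\le i+1$ put $\Phi_s=(i+1-s)\Phi_i+(s-i)\Phi_{i+1}$. On the $s$-tail, $\Phi_s$ is monotone, $p$-homogeneous and uniformly equivalent to $|\cdot|^p$. With $\delta=2^{-ps}$, it satisfies
\begin{equation}\label{E:4.4}
\begin{aligned}
\Phi_s(a+a')&=\Phi_s(a)+\Phi_s(a')+O(\delta^2|a+a'|^p)\qquad(a,a'\text{ disjoint}),\\
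\Phi_s(\sigma a)&=\Phi_s(a)+O(\delta^2|a|^p).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: matched pairs.}
Call finitely supported $a,b\ge0$ in the $s$-tail \emph{matched} if $\supp b\subset\supp a$ and
\begin{equation}\label{E:4.5}
\Phi_s(ha)=\|hb\|_p^p+O(\delta|a|^p)\qquad\text{for all sequences }0\le h\le1.
\end{equation}
Every $a$ is matched with some $b$. Indeed, let $|a|=1$. The Kalton--Roberts theorem \cite{KRo} says that a real function on an algebra of sets, which vanishes at $\emptyset$ and is additive on disjoint pairs up to $\eta$, is within $45\eta$ of an additive function. Apply it to $A\mapsto\Phi_s(1_Aa)$ on $\supp a$, and let $b^p$ be the positive part of the resulting measure. Then $\Phi_s(1_Aa)=\|1_Ab\|_p^p+O(\delta^2)$ for all $A$. By \eqref{E:4.4}, the estimate \eqref{E:4.5} holds for $h$ taking $O(1/\delta)$ values. By monotonicity it holds for all $h$.

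Conversely, every $b$ is matched with some $a$ of the same support. Let $\|b\|_p=1$, and let $a$ maximize $\sum_nb_n^p\log(a_n^p)-\Phi_s(a)$ over the sequences with support equal to $\supp b$. The maximum exists because $\Phi_s$ is continuous and equivalent to $|\cdot|^p$. Scaling $a$ shows that $\Phi_s(a)=1$. Let $\bar b$ be the partner of $a$ constructed in the previous paragraph. Multiply $a$ by $(1+t)^{1/p}$ on a set $A$, where $|t|\le1/2$. Maximality and \eqref{E:4.4} give
\[
\|1_Ab\|_p^p\log(1+t)\le t\|1_A\bar b\|_p^p+O(\delta^2).
\]
Taking $t=\pm\delta$, we obtain $\|b^p-\bar b^p\|_1=O(\delta)$. So $a$ and $b$ are matched.

\smallskip\noindent\emph{Step 3: the maps.}
For $w$ in the $s$-tail of $L^l(W)$ let $a'=(\|w_n\|)$. Choose $b'$ matched with $a'$, homogeneously in $a'$, and put $\Psi_s(w)=(b'/a')w$, where $0/0=0$. For large $s$, $\|\Psi_s(w)\|$ is uniformly equivalent to $\|w\|$. We claim that
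\begin{equation}\label{E:4.6}
\|\Psi_s(w)-(b/a)w\|=O(2^{-s}|a|)\qquad\text{if $a,b$ are matched and }a'\le a.
\end{equation}
Indeed, by \eqref{E:4.5} the sums of $(b')^p$ and of $(ba'/a)^p$ over any set differ by $O(\delta|a|^p)$. So their $\ell_1$-distance is $O(\delta|a|^p)$. Now use $|x-y|^p\le|x^p-y^p|$ for $x,y\ge0$.

By \eqref{E:4.6}, $\Psi_s$ is close to a single scalar multiplier on all sequences dominated by $a$. This gives \eqref{E:4.1} for $\Psi$, and it gives (c) for diagonal matrices. If $a,b$ are matched, then so are $\sigma a,\sigma b$, by \eqref{E:4.4}. Hence $\Psi\sigma\approx\sigma\Psi$. Each $B_s$ is a sum of boundedly many diagonal matrices followed by shifts within the $s$-tail, so (c) follows.

For \eqref{E:4.2} we may assume that $i\le s\le t\le i+1$. Let $a$ lie in the $t$-tail, $|a|=1$, and let $b_i,b_{i+1}$ be matched with $a$ for $\Phi_i,\Phi_{i+1}$. Then $b_s=((i+1-s)b_i^p+(s-i)b_{i+1}^p)^{1/p}$ is matched with $a$ for $\Phi_s$, and likewise for $t$. Choose $C$, independent of $i$, with $C^{-1}\Phi_i\le\Phi_{i+1}\le C\Phi_i$. On the set $A$ where $b_{i+1}^p>2Cb_i^p$ we have
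\[
\|1_Ab_{i+1}\|_p^p\le C\|1_Ab_i\|_p^p+O(\delta)\le\tfrac12\|1_Ab_{i+1}\|_p^p+O(\delta).
\]
So both sequences have norm $O(2^{-s})$ on $A$. The same is true with $i$ and $i+1$ interchanged. On the remaining coordinates $|b_s-b_t|=O(t-s)\,b_i$ pointwise. Thus $\|b_s-b_t\|_p=O(t-s+2^{-s})$, and \eqref{E:4.2} for $\Psi$ follows from \eqref{E:4.6}.

Finally, for $w$ in the $s$-tail of $\ell_p(W)$ let $b=(\|w_n\|)$. Choose $a$ as in the second half of Step 2, homogeneously in $b$, and put $\Psi_s'(w)=(a/b)w$. These maps are uniformly bounded, and $\Psi\Psi'\approx I$ by \eqref{E:4.6}. The remaining assertions follow by applying $\Psi_s$ to
\[
\Psi'_s\Psi_s(w)-w,\qquad\Psi'_s(w+w')-\Psi'_s(w)-\Psi'_s(w'),\qquad\Psi'_s(w)-\Psi'_t(w),
\]
and using the lower bound for $\|\Psi_s(\cdot)\|$.
\end{proof}

We can now prove the classification theorem.

\begin{thm}\label{T:4.3}
Let $X,Y\in\cT_p$, and consider the following statements.
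\begin{enumerate}
\item[a)] $X_\cU$ and $Y_\cU$ are isomorphic for some ultrafilter $\cU$.
\item[b)] $X$ and $Y$ are equivalent at infinity.
\item[c)] $X$ and $Y$ are coarsely equivalent.
\item[d)] $X_\cU$ and $Y_\cU$ are Lipschitz isomorphic for some ultrafilter $\cU$.
\end{enumerate}
Then \emph{(a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}. If $X$ and $Y$ are superreflexive, all four statements are equivalent.
\end{thm}

\begin{proof}
The implication ``(c)$\Rightarrow$(d)'' was recalled in the introduction. Proposition~\ref{P:1.1} gives ``(a)$\Rightarrow$(b)'' and, in the superreflexive case, ``(d)$\Rightarrow$(b)''. It remains to deduce (a) and (c) from (b).

Apply Section~\ref{S:2} and Proposition~\ref{P:3.3} with $L=\ell_p$. For each $l$ take $\Psi,\Psi'$ from Lemma~\ref{L:4.2} for $L^l$ and $W=Z^l$. The operators $\alpha$ and $e$ take their values in the $s$-tail. So $f^l=\Psi\alpha\colon Z^l\to\ell_p(Z^l)$ and $g^l=\beta\Psi'e\colon\ell_p(Z^l)\to Z^l$ are almost linear families. By Lemmas~\ref{L:2.3} and~\ref{L:4.2},
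\[
g^lf^l=\beta\Psi'e\Psi\alpha\approx\beta\Psi'\Psi\alpha\approx I,\qquad f^lg^l=\Psi e\Psi'e\approx e\Psi\Psi'e\approx e.
\]
Let $f\colon Z\to\ell_p(Z)$ and $g\colon\ell_p(Z)\to Z$ be the direct sums of these maps. They commute with $Q_X$ and $Q_Y$, and $ge=g$. On $X$ we therefore have
\[
(Q_Xg\Omega^{-1}f)(Q_Yg\Omega f)\approx Q_Xg\,\Omega^{-1}eQ_Y\Omega\,f\approx Q_Xg\,eQ_X\,f\approx I_X.
\]
In the same way the product in the other order is $\approx I_Y$ on $Y$. Now apply Lemma~\ref{L:4.1}.
\end{proof}

\begin{remark}
Condition (b) is often easy to check. For $T^{(p)}$ and $T^{(p)}\oplus\ell_p$ take the inclusion and the projection. For the $\ell_p$-sum and the $T^{(p)}$-sum of a sequence which is dense in all the Banach--Mazur compacta, take $T=0$ and $T'=0$. This recovers the coarse form of the examples in \cite{JLS} and \cite{K1}. It also shows that the spaces in Theorem~\ref{T:4.3} need not be isomorphic.
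\end{remark}

\section{General asymptotic $\ell_p$ spaces}\label{S:5}

A map $F$ is a \emph{coarse Lipschitz embedding} if, for some $K$ and all $x,x'$,
\[
K^{-1}\|x-x'\|-K\le\|F(x)-F(x')\|\le K\|x-x'\|+K.
\]

\begin{thm}\label{T:5.1}
There is a superreflexive space $X$, with an unconditional basis and an asymptotic $\ell_p$ FDD, which has no coarse Lipschitz embedding into any $\ell_p$-sum of finite-dimensional spaces.
\end{thm}

We run the concentration argument of Kalton and Randrianarivony \cite{KRa} on a well-founded tree of infinite rank. The test vectors are interlaced repeated averages \cite{AMT}. Averages of high order were used to find disjoint copies of $\ell_\infty^n$ in mixed Tsirelson spaces in \cite{ADKM}.

Recall the Schreier families. The family $\cS_0$ consists of the sets with at most one element, and $\cS_{d+1}$ of the unions of sets $n\le A_1<\dots<A_n$ from $\cS_d$. Each $\cS_d$ is contained in $\cS_{d+1}$. It is stable under passing to subsets and under moving elements to the right while keeping their order.

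\begin{proof}
\emph{Step 1: the space.}
Let $1/p+1/q=1$. For $k\in\N$, partition $\{k,k+1,\dots\}$ into infinite sets $C_1,\dots,C_k$, called \emph{colours}. On the finitely supported sequences indexed by $\{k,k+1,\dots\}$ define, by the usual Tsirelson recursion, the norm
\[
\|x\|_{(k)}=\max_i\|1_{C_i}x\|_1\ \vee\ \frac12\sup_{n\le A_1<\dots<A_n}\sum_{j=1}^n\|1_{A_j}x\|_{(k)},
\]
where the $A_j$ are intervals. It is at most $\|x\|_1$. Its Calder\'on product with $\ell_1$ is the lattice norm
\[
[z]_k=\inf\big\{\|x\|_{(k)}^{1/2}\|x'\|_1^{1/2}:x,x'\ge0,\ |z|\le(xx')^{1/2}\big\}.
\]
We have $\sum[z_j]_k^2\le[\sum z_j]_k^2$ for disjoint $z_j$. By the Cauchy--Schwarz inequality, $\sum[z_j]_k\le\sqrt2\,[\sum z_j]_k$ if $n\le\supp z_1<\dots<\supp z_n$, and $[z]_k=\|z\|_1$ if $z$ is supported in one colour.

Let $U_k$ be the completion for the norm $[\,|z|^q]_k^{1/q}$, and let $U=(\oplus U_k)_{\ell_q}$. This lattice satisfies an upper $q$-estimate and a lower $2q$-estimate, so it is superreflexive (see \cite{LT}). Let $E_m$ be spanned by the $m$-th unit vectors of $U_1,\dots,U_m$. Then $(E_m)$ is a $1$-unconditional asymptotic $\ell_q$ FDD of $U$. Its dual is an asymptotic $\ell_p$ FDD of $X=U^*=(\oplus U_k^*)_{\ell_p}$.

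\smallskip\noindent\emph{Step 2: averages.}
An infinite sequence $5\le m_1<m_2<\dots$ determines, for each $d\ge0$, a probability vector supported on an initial segment of it. For $d=0$ this \emph{$d$-average} is the unit vector at $m_1$. The $(d+1)$-average is the mean of $2^{m_1}$ successive $d$-averages, each formed from what is left of the sequence. Note that the weight at $m_j$ depends only on $m_1,\dots,m_j$. We have
\begin{equation}\label{E:5.1}
x(A)\le3\cdot2^{-m_1}\qquad\text{if $x$ is the $(d+1)$-average and }A\in\cS_d.
\end{equation}
This is clear for $d=0$. For the inductive step we may assume that $A\subset\supp x$. The first constituent of $x$ which meets $A$ gives it mass at most $1$. A later one, starting at $m>\min A$, gives it mass at most $3m2^{-m}$. Since $\sum_{m\ge5}3m2^{-m}\le2$, \eqref{E:5.1} follows.

Fix $k$. Choose $d$ with $2^d\ge k$, and $m_0\ge5$ with $3k2^{-m_0}\le1$. We build $(d+1)$-averages $x^1,\dots,x^k$, with $x^i$ supported in $C_i\cap[m_0,\infty)$, one point at a time. At each move we take the colour $i$ whose average has the least mass so far, using the smallest $i$ in case of a tie. We then choose the next point of $x^i$, to the right of the earlier points of $x^i$. A \emph{play} ends when all the masses equal $1$. Every play is finite, so the partial plays form a well-founded tree. Call a play \emph{increasing} if each point lies to the right of the earlier points of all colours.

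We claim that $x=x^1+\dots+x^k$ satisfies
\begin{equation}\label{E:5.2}
\|x\|_{(k)}\le3\qquad\text{for every increasing play}.
\end{equation}
Iterating the formula for the norm $d$ times, we find $\{n_1<\dots<n_h\}\in\cS_d$ and colours $i_1,\dots,i_h$ with
\[
\|x\|_{(k)}\le\sum_{j=1}^hx^{i_j}(I_j)+2^{-d}\|x\|_1,\qquad I_j=[n_j,n_{j+1}),\quad n_{h+1}=\infty.
\]
The last term is at most $1$. Let $\theta_j=\min_ix^i([1,n_j))$. The mass of $x^{i_j}$ before $I_j$ is at least $\theta_j$. If $x^{i_j}$ has points in $I_j$, then by the rule for choosing colours its mass before the last of them is at most $\theta_{j+1}$. So $x^{i_j}(I_j)$ is at most $\theta_{j+1}-\theta_j$ plus the weight of one point of $I_j$. These points form a set in $\cS_d$. By \eqref{E:5.1} their total weight is at most $3k2^{-m_0}\le1$. This proves \eqref{E:5.2}.

Put $y^i=(x^i)^{1/p}\in U_k^*$ and $y=y^1+\dots+y^k$. On one colour $U_k$ has the $\ell_q$-norm, so $\|y^i\|=1$. For an increasing play, $[x]_k\le(3k)^{1/2}$ by \eqref{E:5.2}. Evaluating $y$ at $x^{1/q}\in U_k$ then gives
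\begin{equation}\label{E:5.3}
\|y\|\ge k(3k)^{-1/(2q)}=3^{-1/(2q)}\,k^{1/p+1/(2q)}.
\end{equation}

\smallskip\noindent\emph{Step 3: concentration.}
Suppose that $F$ is a coarse Lipschitz embedding of $X$, with constant $K$, into an $\ell_p$-sum $Y$ of finite-dimensional spaces. Define bounded functions of a complete play by $f_0=F(y)$ and $f_i=F(y-y^i)$ for $1\le i\le k$. Then $\|f_0-f_i\|\le2K$.

Fix a free ultrafilter on each colour. By well-founded recursion, extend each $f\in\{f_0,\dots,f_k\}$ to partial plays $\tau$: let $f(\tau)$ be the weak limit of $f(\tau,n)$ along the ultrafilter of the colour which moves next. Then
\begin{equation}\label{E:5.4}
f_i(\tau,n)=f_i(\tau)\qquad\text{if colour $i$ moves next after }\tau.
\end{equation}
Indeed, deleting the moves of colour $i$ from $\tau$ leaves a partial play $\tau'$ of the same procedure for the other $k-1$ colours. On complete plays $f_i$ depends only on $\tau'$. By well-founded induction, $f_i(\tau)$ always equals the value which the recursion for $k-1$ colours assigns to $\tau'$. This gives \eqref{E:5.4}.

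The increments $f_i(\tau,n)-f_i(\tau)$ tend weakly to $0$ along the relevant ultrafilter. So a gliding hump argument produces an increasing play $\tau$, starting as far out as we wish, with the following property. Up to a total error of at most $1$ for each $i=0,\dots,k$, the vector $f_i(\emptyset)$ and the successive increments of $f_i$ can be replaced by their restrictions $z^i_0,z^i_1,z^i_2,\dots$ to successive intervals of coordinates of $Y$, which do not depend on $i$. By \eqref{E:5.4}, $z_j^i=0$ if move $j$ has colour $i$. Hence
\[
\sum_{j\text{ of colour }i}\|z^0_j\|^p\le\sum_{j\ge0}\|z^0_j-z^i_j\|^p\le\big(\|f_0(\tau)-f_i(\tau)\|+2\big)^p\le(2K+2)^p.
\]
Summing over the colours gives $\|f_0(\tau)-f_0(\emptyset)\|\le(2K+2)k^{1/p}+1$.

Take two such plays with disjoint supports, and let $y,y'$ be the corresponding vectors. Then $\|F(y)-F(y')\|\le(4K+4)k^{1/p}+2$, whereas $\|y-y'\|\ge\|y\|$. For large $k$ this contradicts \eqref{E:5.3}.
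\end{proof}

\begin{cor}\label{C:5.2}
There are two superreflexive asymptotic $\ell_p$ spaces with unconditional bases which have isomorphic ultrapowers and are not coarsely equivalent.
\end{cor}

\begin{proof}
Let $X$ be the space just constructed, let $X_m$ be the span of the first $m$ terms of its FDD, and put $Y=(\oplus X_m)_{\ell_p}$. By Theorem~\ref{T:5.1}, $X\oplus Y$ and $Y$ are not coarsely equivalent.

Let $\cU$ be a free ultrafilter on $\N$. The spaces $\ell_p^m(X_m)$ are $1$-complemented in $Y$. The reflexive space $\ell_p(X)$ embeds into their ultraproduct by truncation, and the weak limit is a left inverse of this embedding. So $\ell_p(X)$ is complemented in $Y_\cU$, and therefore $X\oplus Y_\cU\simeq Y_\cU$. By the Keisler--Shelah theorem for Banach spaces \cite{St}, there is an ultrafilter $\cV$ for which $(Y_\cU)_\cV$ and $Y_\cV$ are isometric. Then
\[
(X\oplus Y)_\cV\simeq(X\oplus Y_\cU)_\cV\simeq(Y_\cU)_\cV\simeq Y_\cV.\qedhere
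\]
\end{proof}

\begin{thebibliography}{BJLPS}

\bibitem[ADKM]{ADKM} S.A.~Argyros, I.~Deliyanni, D.N.~Kutzarova and A.~Manoussakis, {\em Modified mixed Tsirelson spaces}, J. Funct. Anal. {\bf159} (1998), 43--109.

\bibitem[AMT]{AMT} S.A.~Argyros, S.~Mercourakis and A.~Tsarpalias, {\em Convex unconditionality and summability of weakly null sequences}, Israel J. Math. {\bf107} (1998), 157--193.

\bibitem[Ar]{Ar} W.~Arveson, {\em Notes on extensions of $C^*$-algebras}, Duke Math. J. {\bf44} (1977), 329--355.

\bibitem[BJLPS]{BJLPS} S.~Bates, W.B.~Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman, {\em Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. {\bf9} (1999), 1092--1127.

\bibitem[CS]{CS} P.G.~Casazza and T.J.~Shura, {\em Tsirelson's Space}, Lecture Notes in Mathematics {\bf1363}, Springer-Verlag (1989).

\bibitem[DFKO]{DFKO} S.J.~Dilworth, V.~Ferenczi, D.~Kutzarova and E.~Odell, {\em On strongly asymptotic $\ell_p$ spaces and minimality}, J. London Math. Soc. {\bf75} (2007), 409--419.

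\bibitem[GKL]{GKL} G.~Godefroy, N.J.~Kalton and G.~Lancien, {\em Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. {\bf353} (2001), 3895--3918.

\bibitem[H]{H} S.~Heinrich, {\em Ultraproducts in Banach space theory}, J. Reine Angew. Math. {\bf313} (1980), 72--104.

\bibitem[HM]{HM} S.~Heinrich and P.~Mankiewicz, {\em Applications of ultrapowers to the uniform and Lipschitz classification of Banach spaces}, Studia Math. {\bf73} (1982), 225--251.

\bibitem[JLS]{JLS} W.B.~Johnson, J.~Lindenstrauss and G.~Schechtman, {\em Banach spaces determined by their uniform structures}, Geom. Funct. Anal. {\bf6} (1996), 430--470.

\bibitem[JZ]{JZ} W.B.~Johnson and M.~Zippin, {\em Subspaces and quotient spaces of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. {\bf17} (1974), 50--55.

\bibitem[K1]{K1} N.J.~Kalton, {\em Examples of uniformly homeomorphic Banach spaces}, Israel J. Math. {\bf194} (2013), 151--182.

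\bibitem[K2]{K2} N.J.~Kalton, {\em Uniform homeomorphisms of Banach spaces and asymptotic structure}, Trans. Amer. Math. Soc. {\bf365} (2013), 1051--1079.

\bibitem[KRa]{KRa} N.J.~Kalton and N.L.~Randrianarivony, {\em The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. {\bf341} (2008), 223--237.

\bibitem[KRo]{KRo} N.J.~Kalton and J.W.~Roberts, {\em Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. {\bf278} (1983), 803--816.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach Spaces I, II}, Springer-Verlag (1977, 1979).

\bibitem[MMT]{MMT} B.~Maurey, V.D.~Milman and N.~Tomczak-Jaegermann, {\em Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. {\bf77} (1994), 149--175.

\bibitem[MT]{MT} V.D.~Milman and N.~Tomczak-Jaegermann, {\em Asymptotic $\ell_p$ spaces and bounded distortions}, Contemp. Math. {\bf144} (1993), 173--195.

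\bibitem[OS1]{OS1} E.~Odell and Th.~Schlumprecht, {\em The distortion problem}, Acta Math. {\bf173} (1994), 259--281.

\bibitem[OS2]{OS2} E.~Odell and Th.~Schlumprecht, {\em Trees and branches in Banach spaces}, Trans. Amer. Math. Soc. {\bf354} (2002), 4085--4108.

\bibitem[OSZ]{OSZ} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, {\em On the structure of asymptotic $\ell_p$ spaces}, Q. J. Math. {\bf59} (2008), 85--122.

\bibitem[R1]{R1} M.~Ribe, {\em On uniformly homeomorphic normed spaces}, Ark. Mat. {\bf14} (1976), 237--244.

\bibitem[R2]{R2} M.~Ribe, {\em Existence of separable uniformly homeomorphic nonisomorphic Banach spaces}, Israel J. Math. {\bf48} (1984), 139--147.

\bibitem[St]{St} J.~Stern, {\em Ultrapowers and local properties of Banach spaces}, Trans. Amer. Math. Soc. {\bf240} (1978), 231--252.

\bibitem[Su]{Su} J.~Su\'arez de la Fuente, {\em Exactly three linear structures in a uniform homeomorphism class}, preprint (2026), arXiv:2612.20991.

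\end{thebibliography}
\end{document}
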